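\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\omg}{{\omega_1}}
\newcommand{\setm}{\setminus}

\title{Short proofs of monochromatic path decompositions\\ of infinite complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the decomposition theorems of Elekes, D.~T.~Soukup, L.~Soukup and Szentmikl\'ossy. If the edges are colored with $r$ colors, then
\begin{itemize}
\item the complete $k$-uniform hypergraph on $\NN$ splits into monochromatic tight paths, no two of the same color;
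\item $K_\NN$ splits into a finite set and at most $r^{(k-1)r+1}$ monochromatic $k^{th}$ powers of paths;
\item for $r=2$, four monochromatic squares of paths partition $K_\NN$, and three may not suffice;
\item $K_\omg$ splits into monochromatic paths, no two of the same color.
\end{itemize}
The last statement is proved for all $r$ at once, without clubs, pressing down or elementary submodels. We also give a two-paragraph proof of the finite theorem of Pokrovskiy on which the third statement depends.
\end{abstract}

\section{Introduction}

Rado \cite{R} showed in 1978 that, however the edges of $K_\NN$ are colored with finitely many colors, the vertices split into monochromatic paths of distinct colors. Elekes, D.~T.~Soukup, L.~Soukup and Szentmikl\'ossy \cite{ESSS} extended this to hypergraphs, to powers of paths and to $\omg$. We reprove the four main results of their paper in full. The only tools taken for granted are Ramsey's theorem, the existence of non-principal ultrafilters, and transfinite recursion.

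Section \ref{sc:hyper} treats tight paths, which answer a question of Gy\'arf\'as and S\'ark\"ozy \cite{GyS}. In the notation of \cite{ESSS}, recalled in Section \ref{sc:not}, the result is
\begin{equation}
K^k_\NN\sqsubset(\mathfrak{TightPath},\dots,\mathfrak{TightPath})_r .
\end{equation}
The gain here is modest: we observe that the construction used in \cite{ESSS} for tight cycles gives tight paths as well, so one argument replaces two.

In Section \ref{sc:power} we prove
\begin{equation}
K_\NN\sqsubset^*(k^{th}\ \mathfrak{Power\ of\ Path})_{r,\,r^{(k-1)r+1}}
\quad\text{and}\quad
K_\NN\sqsubset(\mathfrak{PathSquare})_{2,4}.
\end{equation}
The original proofs run several infinite games in parallel, and the second also quotes a theorem of Pokrovskiy \cite{Po} on finite graphs. We keep the iterated ultrafilter partition of \cite{ESSS}, a device also used by Corsten, DeBiasio and McKenney \cite{CDM}. The games are replaced by one observation: if we choose $k+1$ vertices at a time and append them \emph{in reverse order}, then a power of a path can be built greedily. The same observation proves Pokrovskiy's theorem.

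The largest simplification is in Section \ref{sc:long}, where we show
\begin{equation}\label{eq:omg}
K_\omg\sqsubset(\mathfrak{Path},\dots,\mathfrak{Path})_r .
\end{equation}
The case $r=2$ is proved in \cite{ESSS} using trails, elementary submodels, Fodor's lemma and a case analysis on monochromatic half graphs. D.~T.~Soukup \cite{S} then settled all $r$ and all infinite cardinals, again using elementary submodels. B\"urger and Pitz \cite{BP} simplified the closing part of his argument, while relying on his construction of long paths. Thus \eqref{eq:omg} is known, and our contribution is its proof. We isolate a hereditary property of pairs of uncountable sets which lets us keep each path extendable by \emph{all but countably many} vertices of a fixed set. Limit stages then need no preparation, and the paths can be extended one at a time.

We close with a remark and a problem in Section \ref{sc:problems}.

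\section{Notations, preliminaries}\label{sc:not}

An \emph{$r$-edge coloring} is a map $c$ from the edges to $\{0,\dots,r-1\}$. In a graph, $N(v,i)$ is the set of \emph{$i$-neighbors} of $v$, that is, of those $w$ with $c(vw)=i$. The family of $k$-element subsets of $X$ is $[X]^k$. Throughout, $k$ and $r$ are positive integers. Countable sets may be finite. The empty sequence and single vertices count as paths, and as powers of paths, in every color. During a construction, a vertex is \emph{unused} if it has not yet been put into any of the sequences being built.

Following \cite{ESSS}, $G\sqsubset(\mathfrak F)_{r,m}$ says that for each $r$-edge coloring of $G$ the vertices have a partition into at most $m$ monochromatic members of $\mathfrak F$. With $\sqsubset^*$, finitely many vertices may be left out. The relation $G\sqsubset(\mathfrak F,\dots,\mathfrak F)_r$ asks for a partition into monochromatic members of $\mathfrak F$ of distinct colors.

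Given an $r$-edge coloring of $K_\NN$, we write
\[
X\to_i Y
\]
if every finite subset of $X$ has infinitely many common $i$-neighbors in $Y$. We include the proof of the following standard lemma, which is also the starting point of \cite{ESSS}.

\begin{lemma}\label{lm:split}
Every infinite $X\subseteq\NN$ has a partition $X_0,\dots,X_{r-1}$ such that, for some $e<r$, we have $X_i\to_i X_e$ for all $i<r$.
\end{lemma}

\begin{proof}
Take a non-principal ultrafilter $U$ on $X$. Put $X_i=\{v\in X:N(v,i)\cap X\in U\}$, and choose $e$ with $X_e\in U$. The common $i$-neighbors in $X_e$ of a finite subset of $X_i$ form a member of $U$, hence an infinite set.
\end{proof}

\section{Partitions into tight paths}\label{sc:hyper}

In a $k$-uniform hypergraph, a sequence of distinct vertices is \emph{tight} if any $k$ consecutive terms form an edge. A \emph{tight path} is such a sequence, finite or one-way infinite unless stated otherwise. \emph{Tight cycles} are defined with a cyclic order, and the empty set and single edges are allowed as degenerate cycles.

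The case $k=2$ of the next lemma, which goes back to Rado, will be needed again in Section \ref{sc:long}.

\begin{lemma}\label{lm:tight}
Let $R$ be countable, $B$ infinite, and $J$ a finite set of colors. Suppose that $c(\{v\}\cup Y)\in J$ whenever $v\in R$ and $Y\in[B\setm\{v\}]^{k-1}$. Then $R$ is covered by disjoint tight paths $P_i\subseteq R\cup B$ for $i\in J$, where $P_i$ has color $i$.
\end{lemma}

\begin{proof}
List $R$ in order type at most $\omega$. Applying Ramsey's theorem once for each $v\in R$, choose a decreasing sequence of infinite sets $B_v\subseteq B\setm\{v\}$ and colors $d(v)\in J$ such that
\[
c(\{v\}\cup Y)=d(v)\quad\text{for all }Y\in[B_v]^{k-1}.
\]
A \emph{bridge} between $u$ and $v$ is a sequence of $k-1$ distinct vertices from the infinite set $B_u\cap B_v$. Suppose that all $u_t$ have $d(u_t)=i$, and that $Y_t$ is a bridge between $u_t$ and $u_{t+1}$. If no vertex is repeated, then $\dots,u_0,Y_0,u_1,Y_1,\dots$ is tight in color $i$, because any $k$ consecutive terms consist of one $u_t$ and $k-1$ elements of $B_{u_t}$.

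Now go through $R$. Whenever the current vertex $v$ is unused, append it to $P_{d(v)}$. If that path was non-empty, insert a bridge of unused vertices between its former last vertex and $v$.
\end{proof}

\begin{theorem}\label{tm:tight}
For every $r$-edge coloring of the complete $k$-uniform hypergraph on $\NN$, the vertices have a partition into
\begin{enumerate}
\item[(1)] monochromatic tight paths of distinct colors;
\item[(2)] monochromatic tight cycles and two-way infinite tight paths of distinct colors.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Lemma \ref{lm:tight} with $R=B=\NN$. For (2), use the same $d$ and the same bridges, always made of unused vertices. First take, one by one, the colors $i$ for which $d^{-1}\{i\}$ is finite. Arrange the unused vertices of $d^{-1}\{i\}$ cyclically and join consecutive ones by bridges. Then visit the remaining colors in rotation forever. On a visit to $i$, attach the least unused vertex of $d^{-1}\{i\}$ to $P_i$ by a bridge (or start $P_i$ with it), alternating between the two ends of $P_i$. Only finitely many vertices are used at any time, so this never stops, and every vertex is eventually used.
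\end{proof}

\section{Partitions into powers of paths}\label{sc:power}

A \emph{$k^{th}$ power of a path} in color $i$ is a finite or one-way infinite sequence of distinct vertices in which any two terms at distance at most $k$ are joined in color $i$. For $k=2$ we call it a \emph{square}. A \emph{block} is a sequence of $k+1$ vertices indexed downwards, $(x_k,\dots,x_1,x_0)$.

\begin{obs}\label{ob:block}
A concatenation of disjoint blocks is a $k^{th}$ power of a path in color $i$, provided that each block is a clique in color $i$ and that
\[
c(y_jx_l)=i\quad\text{for }0\le j<l\le k
\]
whenever $(x_k,\dots,x_0)$ directly follows $(y_k,\dots,y_0)$.
\end{obs}

Indeed, the distance from $y_j$ to $x_l$ is $k+1+j-l$, which is at most $k$ exactly when $j<l$.

\begin{definition}
A set $X\subseteq\NN$ is \emph{$k$-supported} if there are a color $i$ and sets $W_1,\dots,W_k\subseteq\NN$ with
\[
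X\cup W_1\cup\dots\cup W_{l-1}\to_i W_l\qquad(1\le l\le k).
\]
\end{definition}

\begin{lemma}\label{lm:greedy}
Let $Z$ be a union of $M$ sets, each $k$-supported, and let $F$ be finite. Then $Z\setm F$ is covered by $M$ disjoint monochromatic $k^{th}$ powers of paths which avoid $F$.
\end{lemma}

\begin{proof}
For each of the $M$ sets $X$, fix witnesses $i,W_1,\dots,W_k$ and start an empty sequence $P_X$. Declare the vertices of $F$ used, and go through $Z$ in increasing order. If the current vertex is unused, call it $x_0$ and take one of the sets $X$ containing it. For $l=1,\dots,k$ in turn, pick an unused $x_l\in W_l$ joined in color $i$ to $x_0,\dots,x_{l-1}$. If $P_X$ already has a last block $(y_k,\dots,y_0)$, require $x_l$ to be joined in color $i$ to $y_0,\dots,y_{l-1}$ too. These finitely many vertices lie in $X\cup W_1\cup\dots\cup W_{l-1}$, so the choice is possible. Append $(x_k,\dots,x_0)$ to $P_X$. Observation \ref{ob:block} shows that the resulting sequences are as required.
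\end{proof}

\begin{theorem}\label{tm:power}
For every $r$-edge coloring of $K_\NN$, the vertices have a partition into a finite set and at most $r^{(k-1)r+1}$ one-way infinite monochromatic $k^{th}$ powers of paths.
\end{theorem}

\begin{proof}
Let $m=(k-1)r+1$. Starting from $\{\NN\}$, refine the partition $m$ times, each time splitting every infinite class by Lemma \ref{lm:split}. We end with at most $r^m$ classes. An infinite final class $X$ comes from a chain
\[
\NN=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_m=X\quad\text{with}\quad Y_{t+1}\to_{i_t}Y_t\text{ for }t<m.
\]
Some $k$ indices $t_1>\dots>t_k$ have the same color $i_t$. The sets $W_l=Y_{t_l}$ show that $X$ is $k$-supported, since $X\cup W_1\cup\dots\cup W_{l-1}\subseteq Y_{t_l+1}$. Cover the infinite classes by Lemma \ref{lm:greedy} and discard those powers which are finite. Only finitely many vertices remain uncovered.
\end{proof}

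To remove the finite set when $k=r=2$, we need a theorem of Pokrovskiy \cite[Corollary 1.10]{Po}. Its case $k=1$ is due to Gerencs\'er and Gy\'arf\'as \cite{GeGy}. Our proof combines Observation \ref{ob:block} with the familiar depth-first search step of either prolonging a path or removing its last vertex, which is also used in \cite{Po}.

\begin{lemma}\label{lm:finite}
A finite complete graph with red and blue edges has a partition into $k$ red paths and one blue $k^{th}$ power of a path.
\end{lemma}

\begin{proof}
Consider partitions into red paths $P_0,\dots,P_{k-1}$, an arbitrary set $P_k$, and a blue $k^{th}$ power $Q$ made of blocks, subject to the following condition:
\begin{itemize}
\item[$(*)$] if $Q$ has a last block $(y_k,\dots,y_0)$, then for each $j<k$ all edges from $y_j$ to $P_{j+1}\cup\dots\cup P_k$ are blue.
\end{itemize}
Putting every vertex into $P_k$ gives one such partition. Choose one for which the sequence $(|Q|,|P_0|,\dots,|P_{k-1}|)$ is lexicographically largest, and suppose that $P_k\ne\emptyset$.

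Moving vertices from $P_l$ to $P_j$, where $j<l$, preserves $(*)$ and increases this sequence. Hence each $P_j$ with $j<k$ is non-empty, or we could move a vertex of $P_k$ into it. Moreover, its last vertex $x_j$ has no red neighbor $u\in P_l$ with $l>j$. Otherwise we could prolong $P_j$ by $u$ if $l=k$, and by the final segment of $P_l$ starting at $u$ if $l<k$. Now pick any $x_k\in P_k$ and move the blue clique $(x_k,\dots,x_0)$ to the end of $Q$. By $(*)$ and Observation \ref{ob:block}, $Q$ remains a blue $k^{th}$ power, and we have just checked that the new last block satisfies $(*)$. This contradicts maximality, so $P_k=\emptyset$.
\end{proof}

\begin{theorem}\label{tm:square}
(1) For every $2$-edge coloring of $K_\NN$, the vertices have a partition into at most four monochromatic squares.

(2) For some $2$-edge coloring of $K_\NN$, no three monochromatic squares cover the vertices.
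\end{theorem}

\begin{proof}
(1) By Lemma \ref{lm:split}, every infinite $X$ has a subset $A$ and a color $i$ with $A\to_iA$ and $X\setm A\to_{1-i}A$. Remove such sets from $\NN$ successively, stopping after three steps or as soon as the remainder is finite. We obtain a partition $\NN=A_1\cup\dots\cup A_n\cup B$, where $1\le n\le3$ and $B$ is finite if $n<3$, such that
\[
A_t\to_{i_t}A_t\quad\text{and}\quad A_{t+1}\cup\dots\cup A_n\cup B\to_{1-i_t}A_t\qquad(1\le t\le n).
\]
Each $A_t$ is $2$-supported, with $W_1=W_2=A_t$. If $i_s=i_t$ for some $s<t$, then $B$ is $2$-supported too, with $W_1=A_t$ and $W_2=A_s$, and Lemma \ref{lm:greedy} finishes the proof.

Otherwise $n\le2$ and $B$ is finite. By Lemma \ref{lm:greedy} it is enough to cover $B$ by $4-n$ disjoint finite monochromatic squares, since we may take their union as $F$. A path in $B$ of color $1-i_t$ can be enlarged to a finite square of that color: after every second vertex, insert an unused vertex of $A_t$ joined to all of $B$ in color $1-i_t$. If $n=1$, Lemma \ref{lm:finite} splits $B$ into two paths of color $1-i_1$ and a square, and we enlarge the two paths. If $n=2$, it splits $B$ into two paths of colors $1-i_1$ and $1-i_2$, and we enlarge both.

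(2) We use the example of \cite{ESSS} with slightly larger cliques, which rules out overlapping covers as well. Partition $\NN$ into $A,B,C,\{d\}$ with $|B|=|C|=5$, and let $F=B\cup C\cup\{d\}$. The edges inside $B$, inside $C$, and between $A$ and $F$ are red. All others are blue.

Among three consecutive terms of a red square, at most one is in $A$. So the square is finite, and its terms in $F$ form a red path, which stays within one of $B$, $C$, $\{d\}$. A blue square lies inside $A$ or inside $F$. In the latter case any three consecutive terms include $d$, so it has at most five terms, at most two in $B$ and at most two in $C$.

In a cover by three squares, one square must therefore be blue and inside $A$, and the other two must cover $F$. But two red squares miss one of $B,C,\{d\}$, two blue squares cannot cover $B$, and one square of each color cannot cover both $B$ and $C$.
\end{proof}

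\section{Monochromatic path partitions of $K_\omg$}\label{sc:long}

\begin{definition}[Rado \cite{R}]
A well-ordered set $(P,\prec)$ of vertices is a \emph{path} in color $i$ if, whenever $u\prec v$ in $P$, the vertex $v$ has an $i$-neighbor $w\in P$ with $u\preceq w\prec v$.
\end{definition}

In order type at most $\omega$ this is the usual notion. A path \emph{end extends} $P$ if it has $P$ as an initial segment. The union of a chain of paths under end extension is again a path.

\begin{theorem}\label{tm:omega1}
For every $r$-edge coloring of $K_\omg$, the vertices have a partition into monochromatic paths of distinct colors.
\end{theorem}

\subsection{Dense pairs}

Fix the coloring. \emph{Almost all} will mean all but countably many. For uncountable $B\subseteq\omg$, let
\[
H_i(B)=\{v<\omg: N(v,i)\cap B\text{ is uncountable}\}.
\]
The sets $H_0(B),\dots,H_{r-1}(B)$ cover $\omg$, and they can only shrink when $B$ shrinks. By a \emph{pair} $(A,B)$ we mean two uncountable subsets of $\omg$, not necessarily disjoint. A \emph{subpair} is a pair $(A',B')$ with $A'\subseteq A$ and $B'\subseteq B$.

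\begin{definition}
A pair $(A,B)$ is \emph{$i$-dense} if $A\setm H_i(B')$ is countable for every uncountable $B'\subseteq B$.
\end{definition}

Clearly, all subpairs of an $i$-dense pair are $i$-dense. The next proof maximizes a set of colors, as Rado did in the countable case and as is done in \cite{BP}. Related dichotomies, in which a color is either useful or can be discarded, appear in \cite[Section 5]{ESSS} and \cite[Section 5]{S}.

\begin{lemma}\label{lm:choose}
There are an uncountable $B\subseteq\omg$ and a set $I$ of colors such that
\begin{enumerate}
\item[(a)] for each $i\in I$ there is a set $A$ for which $(A,B)$ is an $i$-dense pair;
\item[(b)] almost all vertices belong to $\bigcup_{i\in I}H_i(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, every pair has a subpair which is dense in some color. To see this, choose a subpair $(A,B)$ for which the non-empty set $J=\{i:A\cap H_i(B)\ne\emptyset\}$ is as small as possible, and let $i\in J$. If $A\setm H_i(B')$ were uncountable for some uncountable $B'\subseteq B$, then the subpair $(A\setm H_i(B'),B')$ would have a smaller $J$. So $(A,B)$ is $i$-dense.

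Now choose an uncountable $B$ and a set $I$ satisfying (a), with $|I|$ as large as possible. Suppose that $R=\omg\setm\bigcup_{i\in I}H_i(B)$ is uncountable. Then $(R,B)$ has a $j$-dense subpair $(A',B')$ for some $j$. As $A'\subseteq R$ meets $H_j(B')\subseteq H_j(B)$, we have $j\notin I$. But $B'$ and $I\cup\{j\}$ satisfy (a), a contradiction.
\end{proof}

Density yields both things that a long path requires: finite connections, and vertices to put at limit positions. These correspond to linkedness and to trails in \cite{ESSS}.

\begin{lemma}\label{lm:dense}
Let $(A,B)$ be $i$-dense, let $H=H_i(B)$, and let $S$ be a countable set of vertices.
\begin{enumerate}
\item[(a)] Any distinct $u,v\in H$ are joined by a finite path in color $i$ whose inner vertices avoid $S$.
\item[(b)] There is a countably infinite $D\subseteq H\setm S$ such that almost all $b\in B$ have infinitely many $i$-neighbors in $D$.
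\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sets $B_u=N(u,i)\cap B$ and $B_v=N(v,i)\cap B$ are uncountable. By density there is $a\in H_i(B_u)\cap H_i(B_v)$ outside $S\cup\{u,v\}$. Choose distinct $i$-neighbors $b\in B_u$ and $b'\in B_v$ of $a$, also outside $S\cup\{u,v\}$. The path is $u,b,a,b',v$.

(b) By density $(A\cap H)\setm S$ is uncountable. List it as $\{a_\xi:\xi<\omg\}$. We claim that, for some $\eta<\omg$, almost all $b\in B$ have an $i$-neighbor in $D_0=\{a_\xi:\xi<\eta\}$. If not, we can recursively choose distinct $b_\eta\in B$ for $\eta<\omg$ such that $b_\eta$ has no $i$-neighbor $a_\xi$ with $\xi<\eta$. Then each $a_\xi$ has only countably many $i$-neighbors in $B'=\{b_\eta:\eta<\omg\}$. So no $a_\xi$ is in $H_i(B')$, contrary to density.

Repeat this with $S\cup D_0$ in place of $S$, and so on. We get disjoint countable sets $D_0,D_1,\ldots\subseteq H\setm S$ such that almost all $b\in B$ have an $i$-neighbor in every $D_n$. Let $D$ be their union.
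\end{proof}

\subsection{The proof of Theorem \ref{tm:omega1}}

Fix $B$ and $I$ as in Lemma \ref{lm:choose}. Call a countable path $P$ in color $i$ \emph{open} if $N(b,i)\cap P$ is cofinal in $P$ for almost all $b\in B$. The empty path is open. The union of a countable chain of open paths under end extension is open too, since its exceptional vertices are among those of the countably many members of the chain.

\begin{lemma}\label{lm:extend}
Let $i\in I$, let $P$ be an open path in color $i$, let $S\supseteq P$ be countable, and let $v\in H_i(B)\setm S$. Then $P$ has an open end extension $P^\frown Q$ in color $i$ with $v\in Q$ and $Q\cap S=\emptyset$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lm:dense}(b) to $S\cup\{v\}$ to get $D=\{d_0,d_1,\dots\}$. As $v$ has uncountably many $i$-neighbors in $B$ and $P$ is open, one of them, say $b$, lies outside $S\cup D$ and has $N(b,i)\cap P$ cofinal in $P$. By Lemma \ref{lm:dense}(a), join $v$ to $d_0$, then $d_0$ to $d_1$, and so on. Choose the inner vertices of each connection outside $S\cup D\cup\{b,v\}$ and outside the earlier connections. This gives a path
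\[
Q=b,v,\dots,d_0,\dots,d_1,\dots
\]
in color $i$, of order type $\omega$ and disjoint from $S$. By the choice of $b$, the concatenation $P^\frown Q$ is a path. It is open because every infinite subset of $D$ is cofinal in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:omega1}]
The set $R=\omg\setm\bigcup_{i\in I}H_i(B)$ is countable, and each $v\in R$ has only countably many neighbors in $B$ in the colors of $I$. Delete all these neighbors from $B$. An uncountable set $B'$ remains, and no edge between $R$ and $B'$ has its color in $I$. So Lemma \ref{lm:tight} with $k=2$ covers $R$ by disjoint countable paths $P_j$ for $j\notin I$, where $P_j$ has color $j$. These paths will not change again.

Start with $P_i=\emptyset$ for $i\in I$, and go through the vertices $v<\omg$ in order, taking unions at limit stages. At each stage the set $S$ of used vertices is countable and the paths $P_i$ with $i\in I$ are open. If $v\in S$, do nothing. If $v\notin S$, then $v\notin R$, so $v\in H_i(B)$ for some $i\in I$, and we extend this $P_i$ by Lemma \ref{lm:extend}. After $\omg$ stages the $r$ paths are disjoint and contain every vertex.
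\end{proof}

\section{A further problem}\label{sc:problems}

Theorem \ref{tm:omega1} holds for every infinite cardinal \cite{S}, but the proof above is confined to $\omg$. In particular, Lemma \ref{lm:extend} uses that $D$ is countable, so that finite connections suffice to run a path through it. On a larger vertex set, this auxiliary path may need limit vertices of its own.

\begin{prob}
Can dense pairs be combined with an induction on the cardinal to give a comparably short proof for all infinite complete graphs, and for the bipartite theorem of \cite{BP}?
\end{prob}

\end{document}
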